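\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A short existence proof for negative Yamabe-type problems on non-compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Duncan \& Wang on complete solutions to fully nonlinear Yamabe-type equations in the negative case. The proof involves no boundary value problem and no separate Hessian estimate, and the gradient estimate is proved directly. For cones containing $(1,0,\dots,0)$, it also improves the regularity in the degenerate alternative from $C^{1,1}_{\operatorname{loc}}$ to $C^{2,\alpha}_{\operatorname{loc}}$.
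\end{abstract}

\section{Introduction}

Consider a smooth connected Riemannian manifold $(M^n,g_0)$, $n\geq 3$, and its conformal metrics $g_u=e^{2u}g_0$. The Schouten tensor
\[
A_g=\frac{1}{n-2}\bigg(\operatorname{Ric}_g-\frac{R_g}{2(n-1)}g\bigg)
\]
varies within the conformal class according to
\begin{equation}\label{law}
-A_{g_u}=\nabla_{g_0}^2u+\frac12|\nabla_{g_0}u|_{g_0}^2\,g_0-du\otimes du-A_{g_0}.
\end{equation}
A fully nonlinear Yamabe-type problem prescribes a symmetric function $f$ of the eigenvalues of this tensor. We make the usual structural assumptions:
\begin{align}
&\Gamma\text{ is an open convex symmetric cone in }\mathbb{R}^n\text{ whose vertex is the origin},\label{s1}\\
&\{\lambda:\min\nolimits_i\lambda_i>0\}\subseteq\Gamma\subseteq\{\lambda:\lambda_1+\dots+\lambda_n>0\},\label{s2}\\
&f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)\text{ is symmetric, concave and homogeneous of degree one},\label{s3}\\
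&f\text{ and each }f_{\lambda_i}\text{ are positive in }\Gamma,\text{ and }f\text{ vanishes on }\partial\Gamma.\label{s4}
\end{align}
In the negative case one looks for $g\in[g_0]$ solving
\begin{equation}\label{main}
f(\lambda(-g^{-1}A_g))=\psi,\quad\lambda(-g^{-1}A_g)\in\Gamma\quad\text{on }M
\end{equation}
for a given function $\psi>0$, or solving the degenerate equation
\begin{equation}\label{deg}
\lambda(-g^{-1}A_g)\in\partial\Gamma\quad\text{on }M.
\end{equation}

Equation \eqref{main} was studied on closed manifolds by Gursky \& Viaclovsky \cite{GV} and Li \& Nguyen \cite{LN}, and on compact manifolds with boundary in \cite{Guan,GSW,DN,Y22,Y25}, among other works. On non-compact manifolds, Yuan \cite{Y22,Y25} found complete solutions when $(1,0,\dots,0)\in\Gamma$, given a complete conformal metric which is a subsolution near infinity and satisfies $\lambda(-g^{-1}A_g)\in\overline\Gamma$ everywhere. Duncan \& Wang \cite{DW} proved a dichotomy which needs a curvature hypothesis only near infinity. It applies when the number $\mu_\Gamma^+$ defined by $(-\mu_\Gamma^+,1,\dots,1)\in\partial\Gamma$ is greater than one; for $f=\sigma_k^{1/k}$ on the G{\aa}rding cone, this means $k<\frac n2$.

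Our purpose is to give a simpler proof of their result \cite[Theorem 1.1]{DW}, in the following slightly stronger form.

\begin{thm}\label{T}
Assume \eqref{s1}--\eqref{s4} and $\mu_\Gamma^+>1$. Let $(M^n,g_0)$ be complete and non-compact, and suppose there are a compact set $K_0$ and a constant $c>0$ with
\begin{equation}\label{hyp}
\lambda(-g_0^{-1}A_{g_0})\in\Gamma\quad\text{and}\quad f(\lambda(-g_0^{-1}A_{g_0}))\geq c\quad\text{on }M\backslash K_0.
\end{equation}
\begin{enumerate}
\item If $(1,0,\dots,0)\in\Gamma$, then one or both of the following are true:
\begin{enumerate}
\item For every bounded positive $\psi\in C^\infty(M)$, equation \eqref{main} has a complete smooth solution $g\in[g_0]$.
\item Equation \eqref{deg} has a complete $C^{2,\alpha}_{\operatorname{loc}}$ solution $g\in[g_0]$, where $\alpha=\alpha(n,\Gamma)\in(0,1)$.
\end{enumerate}
\item If $(1,0,\dots,0)\in\partial\Gamma$, then one or both of the following are true:
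\begin{enumerate}
\item For every bounded positive $\psi\in C^\infty(M)$, equation \eqref{main} has a complete $C^{0,1}_{\operatorname{loc}}$ viscosity solution $g\in[g_0]$.
\item Equation \eqref{deg} has a complete $C^{0,1}_{\operatorname{loc}}$ viscosity solution $g\in[g_0]$.
\end{enumerate}
\end{enumerate}
In particular, $[g_0]$ contains a complete metric with $\lambda(-g^{-1}A_g)\in\overline\Gamma$, classically in Case 1 and in the viscosity sense in Case 2.
\end{thm}

Viscosity solutions are defined as follows. For $\phi\in C^2$ write $\lambda_\phi=\lambda(-g_\phi^{-1}A_{g_\phi})$. If $u$ is continuous, $g_u$ is a viscosity solution to \eqref{main} when
\begin{itemize}
\item $\lambda_\phi\in\overline\Gamma$ and $f(\lambda_\phi)\geq\psi$ at any point where $\phi$ touches $u$ from above, and
\item $\lambda_\phi\notin\Gamma$ or $f(\lambda_\phi)\leq\psi$ at any point where $\phi$ touches $u$ from below.
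\end{itemize}
Putting $\psi=0$ gives the definition for \eqref{deg}, and the first condition alone then defines the inclusion $\lambda(-g_u^{-1}A_{g_u})\in\overline\Gamma$.

\begin{rmk}
In \cite{DW}, the metric in 1(b) is $C^{1,1}_{\operatorname{loc}}$ and solves \eqref{deg} almost everywhere, and $\psi$ is also assumed to be bounded away from zero. That paper contains a separate theorem in the positive case, which we do not consider.
\end{rmk}

The proof in \cite{DW} exhausts $M$ by compact domains. Besides Evans--Krylov and Schauder theory, it rests on four results: the solution of the Dirichlet problem by Duncan \& Nguyen \cite{DN}; the solution of the Loewner--Nirenberg problem by Aviles \& McOwen \cite{AM}; a local gradient estimate \cite{Kho,DN,CLL}; and a local Hessian estimate announced by Chu, Li \& Li. We quote none of these, and proceed instead as follows.

First, we place each compact domain inside a closed manifold and add a large multiple of the metric to $-A_{g}$ outside the domain. The new equation is solvable using interior estimates alone, and the added term has the right sign for the proof of completeness.

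Second, the gradient estimate reduces to one linear inequality, \eqref{gap} below, and the Cauchy--Schwarz inequality. The estimate is known in substance, but the earlier proofs use either a case analysis of the eigenvalues at a maximum point (Khomrutai \cite{Kho}, Duncan \& Nguyen \cite{DN}) or a Liouville theorem (Chu, Li \& Li \cite{CLL}). Our argument needs no bound on $u$, so the upper bound can be deduced afterwards by integration.

Third, when $(1,0,\dots,0)\in\Gamma$ we read the equation as a Bellman equation whose ellipticity constants do not depend on $\psi$. The textbook regularity theory for such equations (Theorem \ref{EK}) then leads from $C^1$ directly to $C^{2,\alpha}$, even as $\psi\to0$. This is the only nonlinear estimate that we quote.

\begin{rmk}
Several ingredients are borrowed. The exhaustion, the renormalisation by additive constants and the minimum principle argument for completeness come from \cite{DW}. The trace regularisation and the continuity method on closed manifolds follow \cite{GV}, and the passage to a viscosity solution follows \cite{LN}. From Yuan \cite{Y22,Y25} we take the construction of admissible functions by moving the critical points of a Morse function, and the derivation of ellipticity bounds by testing $\nabla f$ against vectors in $\Gamma$. Writing a concave equation in Bellman form is classical, see Krylov \cite{KryB}. Our use of Cauchy--Schwarz in Bernstein's method is the one familiar from the Cheng--Yau estimate \cite{CY} and from viscous Hamilton--Jacobi equations, see e.g.~\cite{AT}.
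\end{rmk}

Section \ref{est} contains the two local estimates. In Section \ref{ex} we solve the equation on closed manifolds and then prove Theorem \ref{T}.

\section{Local estimates}\label{est}

Throughout this section, $(f,\Gamma)$ satisfies \eqref{s1}--\eqref{s4} and $\mu_\Gamma^+>1$.

\subsection{Consequences of concavity}

For a symmetric matrix $X$ we write $X\in\Gamma$ if $\lambda(X)\in\Gamma$, and we set $F(X)=f(\lambda(X))$. It is standard (see \cite{CNS}) that these matrices form an open convex cone on which $F$ is smooth and concave, with positive definite derivative $F'$. In particular,
\begin{equation}\label{mono}
X\in\Gamma\text{ and }Y\geq X\quad\Longrightarrow\quad Y\in\Gamma\text{ and }F(Y)\geq F(X).
\end{equation}

For $V\in\Gamma$ put $\beta_V=1/\tr F'(V)$ and $a_V=\beta_VF'(V)$, so that $a_V>0$ and $\tr a_V=1$. Concavity and Euler's identity $F'(V)\cdot V=F(V)$ give
\begin{equation}\label{tan}
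a_V\cdot X\geq\beta_VF(X)\geq0\quad\text{for all }X\in\overline\Gamma,\qquad a_V\cdot V=\beta_VF(V).
\end{equation}
We use \eqref{tan} with four choices of matrices. Taking $X=I$, and then $V=I$, we get
\begin{equation}\label{trace}
\beta_V\leq\frac1{F(I)}\quad\text{and}\quad F(X)\leq\frac{F(I)}{n}\tr X.
\end{equation}
Taking $X=|\xi|^2I-(1+\mu_\Gamma^+)\,\xi\otimes\xi\in\partial\Gamma$, where $\xi\in\mathbb{R}^n$, we get
\begin{equation}\label{gap}
\frac12|\xi|^2-a_V(\xi,\xi)\geq\delta|\xi|^2,\quad\text{where }\delta=\frac12-\frac1{1+\mu_\Gamma^+}\in\Big(0,\frac12\Big).
\end{equation}
Finally, if $(1,0,\dots,0)\in\Gamma$, there is $\kappa=\kappa(\Gamma)>0$ such that $X=\xi\otimes\xi-\kappa I\in\Gamma$ for all unit vectors $\xi$. In that case
\begin{equation}\label{unif}
\kappa I\leq a_V\leq I.
\end{equation}

\subsection{The gradient estimate}

Let $(N^n,g)$ be a Riemannian manifold without boundary, $S$ a smooth symmetric $(0,2)$-tensor and $\psi$ a smooth positive function. Identifying tensors with matrices by means of orthonormal frames, we consider
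\begin{equation}\label{E}
F(W[u])=\psi e^{2u},\qquad W[u]:=\nabla^2u+\frac12|\nabla u|^2g-du\otimes du+S\in\Gamma.
\end{equation}
By \eqref{law}, this is \eqref{main} for $g_u$ when $g=g_0$ and $S=-A_{g_0}$. In the next two propositions, $U\subset N$ is open and precompact, and $K\subset U$ is compact.

\begin{prop}\label{grad}
Every smooth solution to \eqref{E} in $U$ satisfies $|\nabla u|\leq C$ on $K$, where $C$ depends only on $K$, $U$, $g$, $S$, an upper bound for $\sup_U|\nabla\ln\psi|$ and a positive lower bound for $\delta$.
\end{prop}

\begin{proof}
Write $W=W[u]$, $a=a_W$, $\beta=\beta_W$, and set
\[
q=|\nabla u|^2,\qquad T=a^{ij}u_{ij},\qquad h=a\cdot W=\beta\psi e^{2u}>0.
\]
The linearisation of $u\mapsto F(W[u])$ is $\beta^{-1}L$, where
\begin{equation}\label{L}
L=a^{ij}\nabla_i\nabla_j+b^l\nabla_l,\qquad b^l=u_l-2a^{lj}u_j,\qquad|b|\leq q^{1/2}.
\end{equation}
Applying $\nabla_k$ to \eqref{E} and multiplying by $\beta$ gives
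\[
a^{ij}\nabla_ku_{ij}+b^lu_{lk}=h\big(2u_k+(\ln\psi)_k\big)-a^{ij}\nabla_kS_{ij}.
\]
We contract with $u_k$ and commute derivatives, which produces a curvature term of size at most $Cq$. At points where $q\geq q_0:=1+\sup_U|\nabla\ln\psi|^2$, the result is
\begin{equation}\label{boch}
\frac12Lq\geq a^{ij}u_{ik}u_{jk}+hq-Cq.
\end{equation}

In a frame which diagonalises $a$, the Cauchy--Schwarz inequality and $\tr a=1$ give $T^2\leq\sum_ia^{ii}u_{ii}^2\leq a^{ij}u_{ik}u_{jk}$. On the other hand, \eqref{gap} gives
\[
h=T+\frac12q-a(\nabla u,\nabla u)+a\cdot S\geq T+\delta q-C.
\]
Since $hq\geq\delta hq$, it follows from \eqref{boch} that
\begin{equation}\label{key}
\frac12Lq\geq T^2+\delta qT+\delta^2q^2-Cq\geq\frac34\delta^2q^2-Cq\quad\text{wherever }q\geq q_0.
\end{equation}

Now fix $\eta\in C_c^\infty(U)$ with $0\leq\eta\leq1$ and $\eta=1$ on $K$, and consider a maximum point of $\eta^2q$. We may assume that $\eta>0$ and $q\geq q_0$ there. At this point $\eta\nabla q=-2q\nabla\eta$, so by \eqref{L} and \eqref{key},
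\[
0\geq L(\eta^2q)=\eta^2Lq-8q\,a(\nabla\eta,\nabla\eta)+qL(\eta^2)\geq q\Big(\frac32\delta^2\eta^2q-C\eta q^{1/2}-C\Big).
\]
Hence $\eta^2q\leq C$.
\end{proof}

\subsection{The \texorpdfstring{$C^{2,\alpha}$}{C2,alpha} estimate}

We use the Evans--Krylov theorem \cite{Ev,Kry} in Caffarelli's form for variable coefficients. The statement below is the case of Bellman operators in Theorems 8.3 and 8.1 of \cite{CC}; the constant coefficient estimates which those theorems assume are Corollary 5.7 and Theorem 6.6 there.

\begin{quoted}[\cite{CC}]\label{EK}
For each $\nu\in(0,1)$ there is $\alpha=\alpha(n,\nu)\in(0,1)$ with the following property. Let $u\in C^2(B_1)$ satisfy $|u|\leq C_0$ and
\[
\inf_\gamma\big(a_\gamma^{kl}(x)\,\partial_k\partial_lu+\rho_\gamma(x)\big)=0\quad\text{in }B_1\subset\mathbb{R}^n,
\]
where $\nu I\leq a_\gamma\leq\nu^{-1}I$ and $\|a_\gamma\|_{C^1(B_1)}\leq C_0$ for every index $\gamma$. Then, with $C=C(n,\nu,C_0)$:
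\begin{enumerate}
\item[(i)] if $\sup_\gamma\|\rho_\gamma\|_{C^0(B_1)}\leq C_0$, then $\|u\|_{C^{1,\alpha}(B_{1/2})}\leq C$;
\item[(ii)] if $\sup_\gamma\|\rho_\gamma\|_{C^{0,\alpha}(B_1)}\leq C_0$, then $\|u\|_{C^{2,\alpha}(B_{1/2})}\leq C$.
\end{enumerate}
\end{quoted}

\begin{prop}\label{reg}
Suppose $(1,0,\dots,0)\in\Gamma$, and let $u$ be a smooth solution to \eqref{E} in $U$ with $\|u\|_{C^1(U)}+\|\psi\|_{C^1(U)}\leq C_0$. Then $\|u\|_{C^{2,\alpha}(K)}\leq C$, where $\alpha=\alpha(n,\Gamma)$ and $C$ depends only on $K$, $U$, $g$, $S$, $f$, $\Gamma$ and $C_0$. In particular, $C$ does not depend on $\inf_U\psi$.
\end{prop}

\begin{proof}
By \eqref{tan}, we have
\begin{equation}\label{bell}
\inf_{V\in\Gamma}\big(a_V\cdot W[u]-\beta_V\psi e^{2u}\big)=0,
\end{equation}
the infimum being attained at $V=W[u]$. Work in a coordinate ball on which $\frac12I\leq(g_{kl})\leq2I$, with a smooth orthonormal frame $E_i=E_i^k\partial_k$. Then \eqref{bell} has the form required in Theorem \ref{EK}, with index $V$ and leading coefficients $a_V^{ij}E_i^kE_j^l$. By \eqref{unif}, these lie between $\frac\kappa2I$ and $2I$ and are uniformly bounded in $C^1$. The remaining term $\rho_V$ is $-\beta_V\psi e^{2u}$ plus a quadratic polynomial in $\partial u$ whose coefficients are uniformly bounded in $C^1$.

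By \eqref{trace}, the $\rho_V$ are uniformly bounded, so (i) bounds $u$ in $C^{1,\alpha}$ on a smaller ball. There the $\rho_V$ are uniformly bounded in $C^{0,\alpha}$, so (ii) bounds $u$ in $C^{2,\alpha}$ on a still smaller ball. Finitely many of these balls cover $K$.
\end{proof}

We also note that if $u\in C^{2,\alpha}_{\operatorname{loc}}$ satisfies $W[u]\in\overline\Gamma$ and $F(W[u])=\psi e^{2u}>0$, then $W[u]\in\Gamma$ by \eqref{s4}. Such a function is therefore a smooth solution to \eqref{E}, by Schauder theory \cite[Lemma 17.16]{GT}.

\section{Existence results}\label{ex}

\subsection{Existence on closed manifolds}

The following is a version of the existence theorem of Gursky \& Viaclovsky \cite{GV} (see also \cite{Y25}). We deduce it from the estimates above.

\begin{prop}\label{closed}
Assume \eqref{s1}--\eqref{s4}, $\mu_\Gamma^+>1$ and $(1,0,\dots,0)\in\Gamma$. If $N$ is closed and $W[v]\in\Gamma$ on $N$ for some $v\in C^\infty(N)$, then \eqref{E} has a smooth solution on $N$.
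\end{prop}

\begin{proof}
Put $\psi_0=e^{-2v}F(W[v])$ and $\psi_t=\psi_0^{1-t}\psi^t$. Let $J$ be the set of $t\in[0,1]$ for which \eqref{E}, with $\psi_t$ in place of $\psi$, has a smooth solution. Then $0\in J$, with solution $v$.

In the notation of \eqref{L}, the linearised operator at a solution is $\beta^{-1}(L-2h)$. As $h>0$, this is an isomorphism from $C^{2,\alpha}(N)$ to $C^{0,\alpha}(N)$, so $J$ is open.

Let $u$ be a solution for some $t\in J$. At a maximum point of $u-v$ we have $W[u]\leq W[v]$, and hence $\psi_te^{2u}\leq\psi_0e^{2v}$ by \eqref{mono}. The reverse inequalities hold at a minimum point. Thus $|u-v|\leq\frac12\max_N|\ln(\psi/\psi_0)|$. Propositions \ref{grad} and \ref{reg}, with $K=U=N$, now bound $u$ in $C^{2,\alpha}(N)$ independently of $t$. So $J$ is closed, and $1\in J$.
\end{proof}

\subsection{Proof of Theorem \ref{T}}

\begin{proof}[Proof of Theorem \ref{T}]
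Fix a bounded positive $\psi\in C^\infty(M)$, and define $W[\,\cdot\,]$ on $M$ using $g=g_0$ and $S=-A_{g_0}$. We will find a constant $\theta\geq0$ and a function $w$ such that
\begin{equation}\label{goal}
F(W[w])=\theta\psi e^{2w},\quad W[w]\in\overline\Gamma\quad\text{on }M,\qquad\inf_Mw>-\infty.
\end{equation}
Here $w$ will be a $C^{2,\alpha}_{\operatorname{loc}}$ solution in Case 1, and a $C^{0,1}_{\operatorname{loc}}$ viscosity solution in Case 2.

This is enough. Indeed, $g_w$ is complete, because it dominates a positive multiple of $g_0$. If $\theta=0$ for some $\psi$, then $g_w$ gives (b). Otherwise, for every $\psi$ the metric $\theta g_w$ solves \eqref{main}, and in Case 1 it is smooth by the observation after Proposition \ref{reg}. This gives (a).

Let $\ep_j=0$ in Case 1 and $\ep_j=1/j$ in Case 2, and define
\[
F_j(X)=F\big(X+\ep_j(\tr X)I\big),\qquad\Gamma^j=\{X:X+\ep_j(\tr X)I\in\Gamma\}.
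\]
Each pair $(F_j,\Gamma^j)$ satisfies \eqref{s1}--\eqref{s4} and $(1,0,\dots,0)\in\Gamma^j$. By \eqref{mono}, $\Gamma\subset\Gamma^j$ and $F_j\geq F$ on $\Gamma$; in particular $\mu^+_{\Gamma^j}\geq\mu_\Gamma^+$. Exhaust $M$ by compact connected smooth domains $M_j$, with $K_0\subset M_1$ and $M_j\subset\operatorname{int}M_{j+1}$.\medskip

\noindent\textbf{Step 1: Approximate solutions.} Fix $j$, and let $N$ be the double of $M_{j+2}$, a closed connected manifold. Extend $g_0$ from $M_{j+1}$ to a smooth metric $g$ on $N$, and extend $\psi$ from $M_{j+1}$ to a smooth function on $N$ with values in $(0,\sup_M\psi]$. Choose a smooth $\chi:N\to[0,1]$ with $\chi=0$ on $M_j$ and $\chi=1$ on $N\backslash M_{j+1}$. On $N$ we use the tensor
\[
S=-A_g+\Lambda\chi g,
\]
where $\Lambda\geq0$ is a constant to be chosen. This leaves $W[\,\cdot\,]$ unchanged on $M_j$.

There is $v\in C^\infty(N)$ with no critical points in $M_{j+1}$: take a Morse function, and move its finitely many critical points into $N\backslash M_{j+1}$ by a diffeomorphism of the connected manifold $N$. For $t>0$,
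\[
W[tv]=t^2\Big(\frac12|\nabla v|^2g-dv\otimes dv\Big)+t\nabla^2v-A_g+\Lambda\chi g.
\]
The coefficient of $t^2$ has eigenvalues $\frac12|\nabla v|^2(-1,1,\dots,1)$. Since $\mu_\Gamma^+>1$, on $M_{j+1}$ these range over a compact subset of $\Gamma$. We can therefore fix $t$ so large that $W[tv]\in\Gamma$ on $M_{j+1}$ for $\Lambda=0$, and hence for all $\Lambda\geq0$. We then fix $\Lambda$ so large that $W[tv]>0$ and $S\geq cF(I)^{-1}g$ on $N\backslash M_{j+1}$. Now $W[tv]\in\Gamma\subset\Gamma^j$ on all of $N$, and by \eqref{hyp} and \eqref{mono},
\begin{equation}\label{S}
S\in\Gamma\quad\text{and}\quad F(S)\geq c\quad\text{on }N\backslash K_0.
\end{equation}

Proposition \ref{closed} provides $u_j\in C^\infty(N)$ with $F_j(W[u_j])=\psi e^{2u_j}$ and $W[u_j]\in\Gamma^j$. At a minimum point of $u_j$ we have $W[u_j]\geq S$. If this point is not in $K_0$, then $\psi e^{2u_j}\geq c$ there, by \eqref{S}. Consequently
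\begin{equation}\label{low}
u_j\geq\min\Big\{\min_{M_1}u_j,\ \frac12\ln\frac{c}{\sup_M\psi}\Big\}\quad\text{on }M_j.
\end{equation}

\noindent\textbf{Step 2: Uniform bounds.} Fix $p\in M_1$, and put $w_j=u_j-u_j(p)$ and $\theta_j=e^{2u_j(p)}$, so that
\begin{equation}\label{wj}
F_j(W[w_j])=\theta_j\psi e^{2w_j},\quad W[w_j]\in\Gamma^j\quad\text{on }M_j.
\end{equation}
Since $\nabla\ln(\theta_j\psi)=\nabla\ln\psi$ and $\mu^+_{\Gamma^j}\geq\mu^+_\Gamma$, Proposition \ref{grad} bounds $|\nabla w_j|$ locally, independently of $j$. As $w_j(p)=0$ and $M$ is connected, for each compact $K\subset M$ and all large $j$ we have
\begin{equation}\label{C1}
\|w_j\|_{C^1(K)}\leq C_K.
\end{equation}
Next, \eqref{wj} and the second inequality in \eqref{trace}, applied to $F_j$, give
\[
\theta_j\int_{M_1}\psi e^{2w_j}\leq\frac{F_j(I)}n\int_{M_1}\Big(\Delta w_j+\frac{n-2}2|\nabla w_j|^2-\tr A_{g_0}\Big).
\]
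By \eqref{C1} and the divergence theorem, the right hand side is bounded, while the integral on the left is bounded away from zero. Hence $\theta_j\leq C$, and \eqref{low} yields
\[
w_j\geq\min\Big\{\min_{M_1}w_j,\ \frac12\ln\frac{c}{\theta_j\sup_M\psi}\Big\}\geq-C\quad\text{on }M_j,
\]
with $C$ independent of $j$. Along a subsequence, therefore, $\theta_j\to\theta\geq0$ and $w_j\to w$ locally uniformly, where $w\in C^{0,1}_{\operatorname{loc}}(M)$ and $w\geq-C$.\medskip

\noindent\textbf{Step 3: The limiting equation.} In Case 1 we have $F_j=F$. Proposition \ref{reg}, applied to \eqref{wj}, bounds $w_j$ in $C^{2,\alpha}$ on compact sets. Thus $w\in C^{2,\alpha}_{\operatorname{loc}}(M)$ and $w_j\to w$ in $C^2_{\operatorname{loc}}(M)$, so \eqref{goal} holds pointwise.

In Case 2, let $\phi\in C^2$ touch $w$ from above (resp.~below) at $x$. Adding (resp.~subtracting) $\operatorname{dist}(\cdot,x)^4$, we may assume the contact is strict. Then $w_j-\phi$ has a local maximum (resp.~minimum) at points $x_j\to x$.

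For contact from above, $W[\phi]\geq W[w_j]$ at $x_j$. Hence $W[\phi]\in\Gamma^j$ and $F_j(W[\phi])\geq\theta_j\psi e^{2w_j}$ at $x_j$. Since $\ep_j\to0$ and $F$ is continuous on $\overline\Gamma$, it follows that $W[\phi]\in\overline\Gamma$ and $F(W[\phi])\geq\theta\psi e^{2w}$ at $x$.

For contact from below, suppose $W[\phi](x)\in\Gamma$. For large $j$ we have $W[\phi]\in\Gamma$ and $W[\phi]\leq W[w_j]$ at $x_j$, and so
\[
F(W[\phi])\leq F_j(W[\phi])\leq F_j(W[w_j])=\theta_j\psi e^{2w_j}\quad\text{at }x_j.
\]
In the limit, $F(W[\phi])\leq\theta\psi e^{2w}$ at $x$. Thus \eqref{goal} holds in the viscosity sense, and the theorem is proved.
\end{proof}

\end{document}
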